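# Accuracy of the continuous-time 3DVAR filter without stochastic calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the mean-square accuracy theorem of Blömker, Law, Stuart and Zygalakis for the 3DVAR filter applied to the two-dimensional Navier–Stokes equation, with the same constants and in the full parameter range. The proof uses only the ordinary product rule and independence of increments. We add to the error an average of the *future* increments of the noise. The sum is differentiable in time, and all cross terms in its energy balance have mean zero.

## 1. Known results and what is new

The main theorem of Blömker, Law, Stuart and Zygalakis [1, Theorem 4.3] says that, with enough observed modes and enough variance inflation, the mean-square error of the filter decays exponentially to an explicit multiple of the noise variance. Estimates of this kind were later obtained

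- for general interpolant observations, by Bessaih, Olson and Titi [2];
- for general covariances and ensemble filters, by Biswas and Branicki [3];
- for semilinear parabolic equations with multiplicative observation noise, by Bröcker, Del Sarto, Hieber, Palma and Zöchling [4].

The simplest proof I know is still that of [1]. It combines a one-line dissipativity inequality with Itô's formula for the squared norm, the martingale property of the resulting stochastic integral, and Gronwall's lemma.

The deep ingredient is Itô's formula. The drift takes values only in the dual space $V'$, so one needs the variational formula of Pardoux and Krylov–Rozovskii, or an approximation argument. Krylov [5] gives a short derivation from the Hilbert-space formula, and on the torus one can instead sum the scalar formula over Fourier modes. Either route rests on the construction of the Itô integral, an Itô formula and a passage to the limit.

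**What is new.** Section 3 proves the theorem with no stochastic integral, no Itô formula in any dimension, no martingale theorem and no a priori moment bound. These are replaced by one explicit Lebesgue integral and the computation of its variance. The dissipativity inequality is that of [1], and we rederive it. No result of [1] is assumed. The same proof covers non-Gaussian noise with jumps.

The simplification is in the total argument. If the variational Itô formula is counted as free, the old proof is also short on the page. The proof below takes about a page starting from basic measure theory.

**Related ideas.** It is standard to remove additive noise by subtracting an Ornstein–Uhlenbeck process built from the *past* of the noise [6]. That process is correlated with the solution, so the cross terms must be estimated, and constants are lost. Reversing its direction in time makes the cross terms vanish in expectation. This is related to the classical identity $\mathbb E[N_Ta_T]=\mathbb E\int_0^TN\,da$, for a martingale $N$ and an adapted finite-variation process $a$ with $a_0=0$, and to the regularisation by forward increments of Russo and Vallois [7]. I have not seen it used for the present estimate.

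Section 4, which the main proof does not need, gives short proofs of the three companion theorems of [1], one of them with a corrected exponent. Theorem numbers refer to the 2012 arXiv version.

## 2. Setting and statement

### Spaces

Let $H$ be the space of mean-zero, divergence-free $L^2$ vector fields on the two-dimensional torus of side $L$. Let $P$ be the Leray projector and $A=-\frac{L^2}{4\pi^2}P\Delta$. Fix a real orthonormal eigenbasis of $A$, with eigenvalues $\mu_k\ge1$, and write $h_k$ for the coordinates of $h$. The norms of $H$, $V$ and $V'$ are given by
$$
|h|^2=\sum_k h_k^2,\qquad \|h\|^2=\sum_k\mu_kh_k^2,\qquad \|h\|_*^2=\sum_k\mu_k^{-1}h_k^2 .
$$

### Signal and filter

Put $B(v)=P(v\cdot\nabla v)$. Given $\delta>0$ and $f\in H$, the signal $u$ is a strong solution of
$$u'+\delta Au+B(u)=f.$$
Let $P_\lambda$ project onto the wave vectors $j$ with $|2\pi j|^2<\lambda L^2$, with $P_\infty=I$. For $\omega,\sigma_0\ge0$ and a cylindrical Wiener process $\widetilde W$ relative to a complete filtration $(\mathcal F_t)$, set
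$$
M=\omega A^{-2\alpha}P_\lambda,\qquad W=\omega\sigma_0A^{-2\alpha-\beta}P_\lambda\widetilde W,\qquad \sigma^2=\omega^2\sigma_0^2\operatorname{tr}\big(A^{-4\alpha-2\beta}P_\lambda\big).
$$
If $\lambda=\infty$, assume as in [1] that $4\alpha+2\beta>1$ and $\alpha>-\frac12$. In all cases $\sigma^2<\infty$ and $M:V\to V'$ is bounded. The increments of $W$ after time $t$ are centred and independent of $\mathcal F_t$, and
$$
\mathbb E\big(W_k(t+r)-W_k(t)\big)^2=q_kr,\qquad\text{where}\quad \sum_kq_k=\sigma^2. \tag{1}
$$

Define
$$F_t(v)=f-\delta Av-B(v)-M\big(v-u(t)\big),$$
so that $u'=F_t(u)$. A *solution of the filter* is an adapted process $m$, with paths in $C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$, such that
$$
m(t)=m(0)+\int_0^tF_s(m(s))\,ds+W(t)\quad\text{in }V'. \tag{2}
$$
This is the solution class of [1] without its moment conditions.

### Constants

As in [1], $K$ and $\gamma$ are constants such that, for all $w,h\in V$,
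$$
2\,|\langle B(w+h)-B(w),h\rangle|\le K\|w\|^2|h|^2+\delta\|h\|^2, \tag{3}
$$
$$
\gamma|h|^2\le2\langle Mh,h\rangle+\delta\|h\|^2. \tag{4}
$$

We recall why $K$ exists. For a trigonometric polynomial $h\in V$, put $g=h\cdot h$. The value of $g$ at any point is at most the integral of $g/L+|\nabla g|$ along either coordinate line through that point. Multiplying the two bounds and integrating gives Ladyzhenskaya's inequality
$$\|h\|_{L^4}^2\le L^{-1}\|g\|_{L^1}+\|\nabla g\|_{L^1}\le C|h|\,\|h\|,$$
which extends to $V$ by density. Incompressibility and Hölder's inequality now give
$$
|\langle B(w+h)-B(w),h\rangle|=|\langle h\cdot\nabla w,h\rangle|\le K'\|w\|\,|h|\,\|h\|. \tag{5}
$$
Hence (3) holds with $K=K'^2/\delta$. In [1] these bounds are written without absolute values, which is equivalent because $\langle h\cdot\nabla w,h\rangle$ is odd in $w$.

Likewise $\|B(v)\|_*\le C|v|\,\|v\|$, so the drift in (2) has paths in $L^2_{\rm loc}(V')$.

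> **Theorem 1** ([1, Theorem 4.3]). Suppose that $\|u(t)\|^2\le R$ for all $t\ge0$ and that $\gamma_0:=\gamma-KR>0$. Then every solution of the filter satisfies
> $$
> \mathbb E|m(t)-u(t)|^2\le e^{-\gamma_0t}\,\mathbb E|m(0)-u(0)|^2+\sigma^2\int_0^te^{-\gamma_0(t-s)}\,ds .
> $$
> In particular, if $\mathbb E|m(0)|^2<\infty$, then $\displaystyle\limsup_{t\to\infty}\mathbb E|m(t)-u(t)|^2\le\sigma^2/\gamma_0$.

The statement in [1] is the case where $m(0)$ is deterministic, $u$ lies on the global attractor, $R=\sup_{t\in\mathbb R}\|u(t)\|^2$, and $\gamma$ is the largest constant in (4).

## 3. Proof of Theorem 1

We use the product rule in the following form. Suppose that $x(0)\in H$, each coordinate $x_k$ is absolutely continuous, $x\in L^2(0,T;V)$ and $x'\in L^2(0,T;V')$. Then
$$
|x(t)|^2=|x(0)|^2+2\int_0^t\langle x',x\rangle\,ds\qquad(0\le t\le T). \tag{6}
$$
To see this, sum $x_k(t)^2=x_k(0)^2+2\int_0^tx_k'x_k\,ds$ over $k$, using $\sum_k|x_k'x_k|\le\|x'\|_*\|x\|$.

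**Step 1. The error.** Let $v=m-u$ and $D=F_t(m)-F_t(u)$, so that $(v-W)'=D$. By (3) and (4),
$$
2\langle D,v\rangle\le-\delta\|v\|^2-2\langle Mv,v\rangle+KR|v|^2\le-\gamma_0|v|^2. \tag{7}
$$

**Step 2. The future noise.** Define $\xi(t)$ by its coordinates:
$$
\xi_k(t)=\int_0^\infty\mu_ke^{-\mu_kr}\big(W_k(t+r)-W_k(t)\big)\,dr .
$$
It is centred and independent of $\mathcal F_t$. Differentiating
$$W_k(t)+\xi_k(t)=\mu_ke^{\mu_kt}\int_t^\infty e^{-\mu_kr}W_k(r)\,dr$$
gives $(W+\xi)'=A\xi$. By (1) and independence of increments,
$$
\mathbb E\,\xi_k(t)^2=q_k\int_0^\infty\!\!\int_0^\infty\mu_k^2e^{-\mu_k(r+r')}\min(r,r')\,dr\,dr'=\frac{q_k}{2\mu_k}.
$$
Hence
$$
2\,\mathbb E\|\xi(t)\|^2=\sigma^2,\qquad\text{and}\qquad c:=\mathbb E|\xi(t)|^2\ \text{ is finite and independent of }t. \tag{8}
$$
In particular, $\xi\in L^2_{\rm loc}(V)$ almost surely.

**Step 3. Their sum.** The process $x=v+\xi$ satisfies $x'=D+A\xi$, so (6) applies to almost every path. Put $G=D+Av+\gamma_0v$, an adapted process with paths in $L^2_{\rm loc}(V')$. Expanding and using (7),
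$$
\begin{aligned}
\big(e^{\gamma_0s}|x|^2\big)'
&=e^{\gamma_0s}\big(\gamma_0|v+\xi|^2+2\langle D+A\xi,v+\xi\rangle\big)\\
&\le e^{\gamma_0s}\big(\gamma_0|\xi|^2+2\|\xi\|^2+2\langle G,\xi\rangle\big).
\end{aligned}\tag{9}
$$

The last term pairs the past with the future. To make it integrable, fix $t$ and integrate (9) up to
$$\tau_n=\min\Big(t,\ \inf\Big\{s:\int_0^s\|G\|_*^2\,dr\ge n\Big\}\Big).$$
By Cauchy–Schwarz and (8), $\mathbf 1_{\{s<\tau_n\}}\langle G,\xi\rangle$ is integrable on $\Omega\times[0,t]$. Its mean is zero for almost every $s$, because $\mathbf 1_{\{s<\tau_n\}}G(s)$ is $\mathcal F_s$-measurable while $\xi(s)$ is centred and independent of $\mathcal F_s$. The other two terms on the right of (9) are nonnegative, so (8) gives
$$
\mathbb E\big[e^{\gamma_0\tau_n}|x(\tau_n)|^2\big]\le\mathbb E|x(0)|^2+(\gamma_0c+\sigma^2)\int_0^te^{\gamma_0s}\,ds .
$$
Almost surely $\tau_n=t$ for large $n$, so by Fatou's lemma we may replace $\tau_n$ by $t$.

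Independence also gives $\mathbb E|x(s)|^2=\mathbb E|v(s)|^2+c$ for every $s$. Therefore
$$
e^{\gamma_0t}\big(\mathbb E|v(t)|^2+c\big)\le\mathbb E|v(0)|^2+c\,e^{\gamma_0t}+\sigma^2\int_0^te^{\gamma_0s}\,ds .
$$
The terms containing $c$ cancel, and the theorem follows. ∎

**Remark.** The proof did not use Gaussianity, continuity of $W$, or independence between its modes. Theorem 1 therefore holds for every centred square-integrable Lévy process $W$ in $H$, with $\sigma^2=\mathbb E|W(1)|^2$ and with solutions that are càdlàg, rather than continuous, in $H$.

## 4. The companion theorems

The other results of [1] follow from a single pathwise inequality. The methods in this section are standard, and $W$ is again the Wiener process of Section 2.

Let $\mathcal B$ be the symmetric bilinear map with $\mathcal B(v,v)=B(v)$. As in [1], take $K'$ large enough that both (5) and $\|\mathcal B(v,w)\|_*\le K'\|v\|\|w\|$ hold, and put $K=K'^2/\delta$.

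Let $m$ solve the filter equation from time $s$. Let $y$, with the same path regularity, solve it with an additional drift $\rho\in L^2_{\rm loc}(V')$. The noise cancels in $h=m-y$, so (4), (5) and (6) give
$$
\begin{aligned}
(|h|^2)'&\le-\gamma|h|^2-\delta\|h\|^2+2\big(K'\|y\||h|+\|\rho\|_*\big)\|h\|\\
&\le-\gamma|h|^2+\delta^{-1}\big(K'\|y\||h|+\|\rho\|_*\big)^2 .
\end{aligned}\tag{10}
$$
For two solutions $m_1,m_2$ of the filter we have $\rho=0$, and thus
$$
|m_1(t)-m_2(t)|^2\le|m_1(s)-m_2(s)|^2\exp\int_s^t\big(K\|m_1\|^2-\gamma\big)\,dr. \tag{11}
$$

In the two pullback statements, $W$ is two-sided, $\|u\|^2\le R$ on all of $\mathbb R$, and the initial values at time $s$ are held fixed as $s\to-\infty$.

### Pullback stability

By (11), $e^{\eta(t-s)}|m_1(t)-m_2(t)|\to0$ as $s\to-\infty$ whenever
$$\limsup_{s\to-\infty}\frac K{t-s}\int_s^t\|m_1\|^2\,dr<\gamma-2\eta.$$
This is [1, Theorem 5.9], with $K$ in place of $4K$.

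### Pullback accuracy

For $\phi\ge0$, let $Z$ be the stationary solution of $dZ+(\delta A+\phi)Z\,dt=dW$. This standard Gaussian process is ergodic and continuous in $H$, and $\mathbb E\|Z\|^2\le\sigma^2/(2\delta)$. Put
$$
\rho=B(Z)+2\mathcal B(u,Z)+MZ-\phi Z,\qquad a=4K(\|Z\|^2+R)-\gamma .
$$

**Proposition 2.** If $4K(\mathbb E\|Z\|^2+R)<\gamma$, then almost surely, for every $t$ and every initial value,
$$
\limsup_{s\to-\infty}|m(t)-u(t)-Z(t)|^2\le\frac2\delta\int_{-\infty}^te^{\int_r^ta}\,\|\rho(r)\|_*^2\,dr<\infty .
$$

*Proof.* The process $y=u+Z$ solves the filter equation with additional drift $\rho$. By (10), $(|h|^2)'\le a|h|^2+2\delta^{-1}\|\rho\|_*^2$, so
$$
|h(t)|^2\le e^{\int_s^ta}|h(s)|^2+\frac2\delta\int_s^te^{\int_r^ta}\|\rho(r)\|_*^2\,dr .
$$
Fix $0<\varepsilon<-\mathbb Ea$. Birkhoff's theorem gives a finite random $C_t$ such that $e^{\int_r^ta}\le C_te^{\varepsilon r}$ for all $r\le t$. Since $\|\rho\|_*\le C(1+\|Z\|^2)$, the second moments of $\|\rho\|_*$ are bounded. Thus the integral converges almost surely as $s\to-\infty$.

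By Fernique's theorem, $\mathbb E\sup_{[0,1]}|Z|^2<\infty$. By stationarity, $\sum_{n\ge0}e^{-\varepsilon n}\sup_{[-n-1,-n]}|Z|^2<\infty$ almost surely. Hence the initial term tends to zero. ∎

This contains [1, Theorem 5.7]. That theorem assumes $K(17\,\mathbb E\|Z\|^2+16R)<\gamma$. Its radius has $4/\delta$ in place of $2/\delta$ and $16K$ in place of $4K$, and it replaces $\|\rho\|_*$ by the upper bound $K'\|Z\|(\|Z\|+2\|u\|)+\phi|Z|+|MZ|$.

### Forward stability

This is the only place where we use Itô's formula. Put
$$R'=\sup_t\|f+Mu(t)\|_*^2,\qquad R''=K\big(R'/\delta^2+\sigma^2/\delta\big).$$

**Proposition 3.** If $0<\eta<\gamma-R''$, then any two solutions of (2) satisfy $e^{\eta t}|m_1(t)-m_2(t)|^2\to0$ almost surely as $t\to\infty$.

*Proof.* Write $m=m_1$. The variational Itô formula [5, §2] states that
$$
|m(t)|^2=|m(0)|^2+2\int_0^t\langle F_s(m),m\rangle\,ds+\sigma^2t+N_t,
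$$
where $N$ is a continuous local martingale with $N_0=0$ and $[N]_t\le4\sigma^2\int_0^t|m|^2\,ds$. Since $\langle B(m),m\rangle=0$ and $M\ge0$, we have $2\langle F_s(m),m\rangle\le R'/\delta-\delta\|m\|^2$.

We use the exponential martingale bound, as in Mattingly [8]. For $\varepsilon>0$, the nonnegative supermartingale $\exp(2\varepsilon N-2\varepsilon^2[N])$ is almost surely bounded. Hence $N_t\le\varepsilon[N]_t+C_\varepsilon$ for all $t$, with a finite random $C_\varepsilon$, and
$$
(\delta-4\varepsilon\sigma^2)\int_0^t\|m\|^2\,ds\le|m(0)|^2+C_\varepsilon+(R'/\delta+\sigma^2)\,t .
$$
Divide by $t$, let $t\to\infty$, and then let $\varepsilon\to0$ along a sequence. This gives $\limsup_{t\to\infty}\frac Kt\int_0^t\|m\|^2\,ds\le R''$ almost surely. Now apply (11). ∎

Proposition 3 upgrades the convergence in [1, Theorem 4.5] from convergence in probability to almost sure convergence. It also corrects the exponent: the arXiv statement has $|m_1-m_2|$ without the square, and in that form it is false.

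For a counterexample take $f=0$, $u=0$, $L=2\pi$, $\lambda=2$ and $\omega=\delta/2$. Then $P_\lambda$ projects onto the first eigenspace of $A$, and the best constant in (4) is $\gamma=2\delta$. On that eigenspace the vorticity is a multiple of the stream function, so $B$ vanishes. Solutions that start there stay there, and their difference is exactly $e^{-3\delta t/2}(m_1(0)-m_2(0))$. However, $\gamma-R''=2\delta-K\sigma^2/\delta$ exceeds $3\delta/2$ for small $\sigma_0$.

## References

1. D. Blömker, K. J. H. Law, A. M. Stuart, K. C. Zygalakis, *Accuracy and stability of the continuous-time 3DVAR filter for the Navier–Stokes equation*, Nonlinearity 26 (2013), 2193–2219; arXiv:1210.1594.
2. H. Bessaih, E. Olson, E. S. Titi, *Continuous data assimilation with stochastically noisy data*, Nonlinearity 28 (2015); arXiv:1406.1533.
3. A. Biswas, M. Branicki, *A unified framework for the analysis of accuracy and stability of a class of approximate Gaussian filters for the Navier–Stokes equations*, arXiv:2402.14078.
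4. J. Bröcker, G. Del Sarto, M. Hieber, F. Palma, T. Zöchling, *Continuous data assimilation for semilinear parabolic equations with multiplicative observation noise*, arXiv:2605.10322.
5. N. V. Krylov, *A relatively short proof of Itô's formula for SPDEs and its applications*, arXiv:1208.3709.
6. F. Flandoli, *Dissipativity and invariant measures for stochastic Navier–Stokes equations*, NoDEA 1 (1994), 403–423.
7. F. Russo, P. Vallois, *Forward, backward and symmetric stochastic integration*, Probab. Theory Related Fields 97 (1993), 403–421.
8. J. C. Mattingly, *Exponential convergence for the stochastically forced Navier–Stokes equations and other partially dissipative dynamics*, Comm. Math. Phys. 230 (2002), 421–462.
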